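# Asymptotic exactness of reparametrized variational Bayes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reparametrized variational Bayes standardizes the local variables of a hierarchical model using a Gaussian approximation to their conditional posterior, and then treats them as independent of the global variables. The usual justification needs the Gaussian approximation to be accurate, which often fails in high dimensions. We show that independence holds without it. For latent Gaussian models with binomial or Poisson responses and an arbitrary design, we prove a finite-sample bound, of optimal order, on the dependence that survives the transformation. For generalized linear mixed models with $N$ observations and well identified covariance parameters, we deduce that the Kullback–Leibler divergence between the best product density and the full joint posterior is at most $N^{o(1)}$ times the largest leverage, provided that this leverage decays at some polynomial rate. The result covers nested designs, sparse crossed designs and spatial fields of any positive smoothness. It also implies that one conditional draw of the local variables yields the marginal posterior of the global variables. Under centering and under noncentering the divergence can tend to infinity.

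## 1. Introduction

Posterior computation in a hierarchical model is governed by the dependence between its *global* variables, such as regression coefficients and variance components, and its *local* variables, such as random effects. This dependence changes with the parametrization. *Centering* works well when the data determine the local variables precisely, and *noncentering* works well when they do not (Gelfand et al., 1995; Papaspiliopoulos et al., 2007; Yu and Meng, 2011). Many models are in both situations at once. The data determine the coarse features of a spatial field but not the fine ones, and each parametrization then has a limit in which it degenerates (Agapiou et al., 2014).

A widely used remedy is to standardize the local variables by the mean and covariance of a Gaussian approximation to their conditional posterior. Versions of this idea have been developed for Markov chain Monte Carlo by Christensen et al. (2006), Murray and Adams (2010) and Osmundsen et al. (2021). Building on Tan and Nott (2013), Tan (2021) applies it before variational Bayes (VB) and calls the result reparametrized variational Bayes (RVB). Chen and Tan (2026) extend RVB to correlated latent fields, and add a symmetrization step that makes the local and global variables uncorrelated.

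The reasoning behind these methods is that if the conditional posterior is Gaussian, then the standardized variables are $N(0,I)$ for every value of the global variables, and so are independent of them. However, the error of a Gaussian approximation accumulates over the local variables and can diverge with the sample size (Shun and McCullagh, 1995; Ogden, 2021). The reasoning then gives no guarantee, although Osmundsen et al. (2021) observe that crude approximations work well in practice. In this article, we prove that the transformation achieves independence far beyond the range in which it achieves normality.

### 1.1. Accuracy of variational Bayes

VB minimizes the Kullback–Leibler (KL) divergence to the posterior over product densities. We call it *asymptotically exact* if the minimum tends to zero. All posterior probabilities are then recovered uniformly, including those of events that involve every local variable.

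Existing theory does not give this conclusion for mixed models. In regular models with independent latent variables, mean-field VB understates posterior variances and its divergence has a positive limit (Han and Yang, 2019; Zhang and Yang, 2024). The total variation bounds of Katsevich and Rigollet (2024) for Gaussian variational approximations require the squared dimension to be small relative to the sample size. Hall et al. (2011) treat variational point estimates in a Poisson random intercept model. For high-dimensional mixed models, Goplerud et al. (2025) bound the underestimation of variance by partially factorized families, for the Gaussian target that arises when the variational factor of the remaining parameters is held fixed. On the sampling side, Ascolani and Zanella (2024) obtain bounded mixing times for Gibbs samplers in two-level models with independent groups.

Our main result, Theorem 3, shows that VB is asymptotically exact after the first of the two transformations in Tan (2021), when the two factors are left unrestricted. The design enters through three numbers computed from a ridge hat matrix, and it need not have independent clusters. To our knowledge this is the first such result for a generalized linear mixed model (GLMM) whose posterior is not asymptotically Gaussian.

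The proof has two parts. Theorem 1 is an inequality, valid for each data set, that bounds how fast the law of the standardized local variables changes with the global variables. Theorem 2 is a posterior contraction rate for the covariance parameters under a general design. Earlier results of the latter kind concern particular structures, such as maximum likelihood in crossed models (Jiang, 2013, 2025) or spatial models with Gaussian responses (Li et al., 2024).

Section 2 fixes notation. Section 3 gives the finite-sample bound and its consequences for inference. Section 4 establishes contraction and exactness, and Section 5 verifies the conditions in three examples. Section 6 gives lower bounds and Section 7 concludes. The theorems are proved in the supplementary material.

## 2. Notation

For a vector, $|\cdot|$ is the Euclidean norm and $|\cdot|_\infty$ is the maximum norm. For a matrix, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ is the Frobenius norm, and $\preceq$ is the positive semidefinite order. For a random variable, $\|V\|_j=(E|V|^j)^{1/j}$. Total variation distance is denoted by TV. Scalar functions act on vectors coordinate by coordinate.

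For a deterministic sequence $a=a_N$, we write $V\prec a$ if $\|V\|_j\le N^{o(1)}a$ for every fixed $j$, uniformly in any index carried by $V$. This relation is preserved by sums, products, conditional expectations and maxima over at most $N$ terms. By Markov's inequality, it implies that $|V|$ exceeds $a$ by a fixed positive power of $N$ only with probability smaller than every power of $1/N$.

## 3. Posterior dependence after an affine transformation

Let $y_1,\dots,y_N$ be independent given the linear predictor
$$\eta=X\beta+Zb,\qquad b\mid\theta\sim N(0,\Omega_\theta^{-1}),$$
where $\theta=(\beta,\omega)$ collects the global variables and $b$ has any dimension. Let $Z_k^T$ be the $k$th row of $Z$ and put $f_k(\eta_k)=-\log p(y_k\mid\eta_k)$. We assume the following for some $\kappa\ge1$.

**(A1)** Each $f_k$ is three times continuously differentiable, with $f_k''>0$ and $|f_k'''|\le f_k''$.

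**(A2)** $\kappa^{-1}I\preceq\Omega_\theta\preceq\kappa I$ for all $\theta$, and $|Z_k|^2\le\kappa$ for all $k$.

Condition (A1) is the self-concordance condition of Bach (2010). It holds for Poisson and binomial responses with canonical links. After whitening $b$ at one value of $\theta$, condition (A2) says that the prior covariances are comparable with each other and that each linear predictor has bounded prior variance. The matrix $Z$ may be dense and arbitrarily ill conditioned.

Fix an expansion point $\hat\eta\in\mathbb R^N$, which may depend on the data. Put $w_k=f_k''(\hat\eta_k)$ and $W=\mathrm{diag}(w_k)$, and let $f'(\hat\eta)$ have entries $f_k'(\hat\eta_k)$. The first transformation of Tan (2021) is
$$\tilde b=L_\theta^{-1}(b-\lambda_\theta),\qquad L_\theta L_\theta^T=\Lambda_\theta=(\Omega_\theta+Z^TWZ)^{-1},\qquad \lambda_\theta=\Lambda_\theta Z^T\{W(\hat\eta-X\beta)-f'(\hat\eta)\}.\tag{1}$$
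Let $m_\theta=X\beta+Z\lambda_\theta$, and let $r_k$ be $f_k$ minus its quadratic Taylor polynomial at $\hat\eta_k$. The density of $\tilde b$ given $(\theta,y)$ is $\pi_\theta\propto\exp(-U_\theta)$, where
$$U_\theta(x)=\tfrac12|x|^2+\sum_k r_k\{(m_\theta+ZL_\theta x)_k\}.\tag{2}$$
Posterior independence of $\tilde b$ and $\theta$ means that $\pi_\theta$ does not depend on $\theta$. We therefore fix a reference value $\theta^*$, abbreviate the subscript $\theta^*$ to $*$, and study
$$K(\theta)=\mathrm{KL}(\pi_*\,\|\,\pi_\theta).$$

### 3.1. A finite-sample bound

Holding $\hat\eta$ fixed, define
$$v_k=E\{(\eta_k-\hat\eta_k)^2\mid\theta^*,y\},\qquad v=\max_kv_k,\qquad d=\sum_kw_kv_k.$$
Thus $v$ measures how well a single linear predictor is known, and $d$ plays the role of an effective number of parameters. The change in the transformation is measured by
$$\varepsilon=\|L_\theta^{-1}-L_*^{-1}\|,\qquad \Delta=m_\theta-m_*.$$

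**Theorem 1.** *Assume (A1) and (A2), and let*
$$J(\theta)=v\,d\,\varepsilon^2+(v+|\Delta|_\infty^2)\,\Delta^TW\Delta.$$
*If $v$, $\varepsilon$, $|\Delta|_\infty$ and $J(\theta)$ are at most $\kappa$, then $K(\theta)\le C\,J(\theta)$, where $C$ depends only on $\kappa$.*

The theorem holds for every data set and every choice of the factors $L_\theta$, including Cholesky factors. For the symmetric square root, $\varepsilon\le\frac12\kappa^{1/2}\|\Omega_\theta-\Omega_*\|$, whatever the design. Over the bulk of the posterior, we shall see that $d\varepsilon^2$ and $\Delta^TW\Delta$ are essentially of order one when $\omega$ is well identified. The bound is then of order $v$, with no factor that counts the local variables.

### 3.2. Consequences for inference

Define
$$G=-\log\int e^{-K(\theta)}\,p(d\theta\mid y).\tag{3}$$

**Lemma 1.**

(i) *One sweep of coordinate ascent over product densities $q(\theta)q(\tilde b)$, started from the point mass at $\theta^*$, gives a density whose KL divergence to $p(\theta,\tilde b\mid y)$ equals $G$. In particular, the minimal divergence is at most $G$.*

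(ii) *If $\tilde b$ is a single draw from $\pi_*$, then the expected TV distance between $p(\theta\mid\tilde b,y)$ and $p(\theta\mid y)$ is at most $2G^{1/2}$.*

(iii) *Started from $\theta$, one iteration of the Gibbs sampler that updates $\tilde b$ and then $\theta$ is within TV distance $\{K(\theta)/2\}^{1/2}+G^{1/2}$ of the joint posterior.*

*Proof.* The first update gives $q(\tilde b)=\pi_*$. The second gives $q(\theta)=e^{G-K(\theta)}p(\theta\mid y)$, and (i) follows from the chain rule for KL divergence.

By the Bretagnolle–Huber inequality $\mathrm{TV}^2\le1-e^{-\mathrm{KL}}$ and Jensen's inequality, $p(\theta\mid y)\pi_*(\tilde b)$ is within $(1-e^{-G})^{1/2}\le G^{1/2}$ of the joint posterior. Hence $\pi_*$ is within $G^{1/2}$ of $p(\tilde b\mid y)$, and so $\pi_*(\tilde b)p(\theta\mid\tilde b,y)$ is also within $G^{1/2}$ of the joint posterior. The triangle inequality gives (ii). The distance in (iii) equals that between $\pi_\theta$ and $p(\tilde b\mid y)$, so (iii) follows from Pinsker's inequality. ∎

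The density in (ii) involves no integral over the local variables. It is proportional to $p(\theta)\,p(y,b\mid\theta)\,|\det L_\theta|$, evaluated at $b=\lambda_\theta+L_\theta\tilde b$.

### 3.3. Independence without normality

The following example shows that the order in Theorem 1 is attained. Take Poisson counts $y_k=\mu$, a known offset $X\beta=\hat\eta=\log\mu$, $Z=\mu^{-1/2}I_N$ and $\Omega_\theta=\theta I_N$, with $\theta\in[1,2]$ and $\theta^*=1$. Then $\Delta=0$, $v\asymp1/\mu$, $d\asymp N$ and $\varepsilon\asymp\theta-1$. Each coordinate of (2) has potential
$$\tfrac12x^2+\mu(e^t-1-t-\tfrac12t^2),\qquad t=x\{\mu(1+\theta)\}^{-1/2}.$$
Its leading non-Gaussian term is $c_\theta\mu^{-1/2}x^3$, with $c_\theta=(1+\theta)^{-3/2}/6$. A standard normal variable has $\mathrm{var}(x^3)=15$, so as $\mu\to\infty$,
$$K(\theta)\sim\tfrac{15}{2}(c_\theta-c_1)^2N/\mu\asymp vd\varepsilon^2,\qquad \mathrm{KL}\{N(0,I)\,\|\,\pi_*\}\sim\tfrac{15}{2}c_1^2N/\mu\asymp vd.$$
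At $\theta-1=N^{-1/2}$ the first quantity is of order $1/\mu$, while the second diverges if $N/\mu\to\infty$. The densities $\pi_\theta$ are then far from $N(0,I)$ and yet close to each other.

## 4. Exactness for generalized linear mixed models

Consider a sequence of models with $N\to\infty$. The constant $\kappa$, the dimension $p\ge0$ of $\beta$ and the set $\Theta$ below are fixed. Unless stated otherwise, probabilities refer to the joint law of the parameters and the data.

**(B1)** The responses are Poisson or Bernoulli, so that up to a constant $f_k(t)=h(t)-y_kt$, with $h(t)=e^t$ or $h(t)=\log(1+e^t)$. The rows of $A=[X,Z]$ have squared norm at most $\kappa$. The prior of $\beta$ is $N(0,\sigma_\beta^2I)$, with $\kappa^{-1}\le\sigma_\beta^2\le\kappa$.

**(B2)** The covariance of $b$ is $\Omega_\theta^{-1}=S_0+\sum_{j=1}^g\omega_jS_j$ and satisfies (A2), where the $S_j$ are symmetric and $\|S_j\|\le1$ for $j\ge1$. Independently of $\beta$, the vector $\omega$ has an arbitrary prior on a compact convex set $\Theta\subset\mathbb R^g$ with nonempty interior.

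Binomial responses are included by repeating rows. Condition (B2) allows variance components as well as unstructured covariance blocks. Define
$$R=(I+AA^T)^{-1},\qquad H=I-R,\qquad s_k=H_{kk},\qquad s=\max_ks_k,\qquad D=\mathrm{tr}\,H.$$
Thus $H$ is a ridge hat matrix, $s$ is its largest leverage and $D$ is its degrees of freedom. Let $\iota$ be the smallest eigenvalue of the $g\times g$ matrix
$$\mathcal I_{ij}=\mathrm{tr}(RZS_iZ^TRZS_jZ^T),$$
which has the form of the Fisher information for $\omega$ in a linear mixed model with the same design. Put $\rho=D/\iota$. Since $\mathcal I_{jj}\le\mathrm{tr}\,H^2\le D$, we have $\rho\ge1$.

**(B3)** $\iota\ge1$ and $s\rho^4\le N^{-\alpha}$ for some fixed $\alpha>0$, however small.

In all our examples $\rho$ is bounded, and (B3) asks only that the leverages decay at some polynomial rate.

### 4.1. Contraction of the posterior

Fixed effects can be estimable at different rates, so we measure them in the norm
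$$|\gamma|_X^2=\min_c\{|\gamma|^2+|c|^2+|X\gamma+Zc|^2\}.$$

**Theorem 2.** *Assume (B1)–(B3). If $(\beta,\omega)$ and $(\beta',\omega')$ are drawn independently from the posterior given $y$, then*
$$|\omega-\omega'|\prec\rho D^{-1/2},\qquad|\beta-\beta'|_X\prec\rho.$$

One of the two draws may be taken to be the value that generated the data. The proof does not expand the marginal likelihood. It constructs an unbiased estimator of $\omega$ that uses the unobserved $\eta$, and shows that this estimator hardly changes when one posterior draw of $\eta$ is transported to another.

### 4.2. Exactness of variational Bayes

From now on $L_\theta=\Lambda_\theta^{1/2}$. The expansion point needs to be only as accurate as a typical posterior draw.

**(B4)** $(\theta^*,b^*)$ is a posterior draw with linear predictor $\eta^*$, and $|\hat\eta-\eta^*|_\infty^2\prec s$ and $|\hat\eta-\eta^*|^2\prec D$.

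The choice $\hat\eta=\eta^*$ satisfies (B4) for every design. So does any estimator $\hat\eta(y)$ that attains these rates for the true linear predictor, because $(\eta^*,y)$ has the same law as the truth and the data. For such an estimator, neither the transformation nor the variational problem involves $\theta^*$.

**Theorem 3.** *Assume (B1)–(B4). For all $a,c>0$ and all large $N$, with probability at least $1-N^{-c}$,*
$$\inf_q\mathrm{KL}\{q(\theta)q(\tilde b)\,\|\,p(\theta,\tilde b\mid y)\}\ \le\ G\ \le\ N^{a}s\rho^4.$$
*The same bound holds for $K(\theta)$ when $\theta$ is a further posterior draw. If the prior density of $\omega$ is bounded away from zero uniformly in $N$, these statements also hold when $y$ is generated from any fixed $(\beta_0,\omega_0)\in\mathbb R^p\times\Theta$.*

By (B3) the bound tends to zero for $a<\alpha$. Lemma 1 then shows that the single-draw density $p(\theta\mid\tilde b,y)$ is asymptotically the marginal posterior. It also shows that consecutive values of $\theta$ in the stationary Gibbs sampler are asymptotically independent.

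## 5. Examples

The first two examples use one observation. Put $\Psi=Z^TRZ$ and $F=\sum_jc_jS_j$. Then $c^T\mathcal Ic=\mathrm{tr}(\Psi F\Psi F)$ and $0\preceq\Psi\preceq I$, so
$$|c^T\mathcal Ic-\mathrm{tr}F^2|\le2\|F\|\,\|F\|_F\|\Psi-I\|_F,\qquad\|\Psi-I\|_F\le p^{1/2}+\|(I+Z^TZ)^{-1}\|_F.\tag{4}$$
The second bound holds because $\Psi$ differs from $I-(I+Z^TZ)^{-1}$ by a matrix of rank at most $p$ and norm at most one.

### 5.1. Clustered data

This is the setting of Tan (2021). There are $n\to\infty$ clusters of size $m$, with design matrices $X_{(i)}$ and $Z_{(i)}$. The random effects of each cluster have fixed dimension $r$ and an unstructured covariance matrix. Suppose that $Z_{(i)}^TZ_{(i)}\succeq mI/\kappa$, and that the orthogonal projection onto the columns of $[X_{(i)},Z_{(i)}]$ has diagonal entries at most $\kappa/m$.

The matrix $H$ is dominated by the direct sum of these projections, so $s\le\kappa/m$. Also $D\le nr+p$, and (4) gives $\iota\ge\{1-o(1)\}n$. Hence (B3) holds when $n$ is bounded by any fixed power of $m$.

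An explicit $\hat\eta$ is obtained by fitting a generalized linear model to each cluster separately. We truncate the fitted values at $\pm\log N$, and use zero if the fit does not exist. In orthonormal coordinates for the columns of $[X_{(i)},Z_{(i)}]$, the score at the truth is $\prec1$. Within distance $(m/\kappa)^{1/2}$ of the truth each $\eta_k$ moves by at most one, so the inverse Hessian is $\prec1$ there. By convexity the error in each cluster is $\prec1$, which gives (B4).

Theorem 3 now bounds the divergence by $N^{a}/m$ for every $a>0$. Here $\pi_*$ factorizes over clusters, and the sweep in Lemma 1 integrates over the local variables only $r$ at a time.

### 5.2. Sparse crossed data

Consider an intercept and two crossed factors, with $n$ levels each and separate variances. Each level is observed in $m$ distinct cells, once per cell, so $N=nm$. No connectivity or randomness of the layout is assumed.

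We have $Z^TZ=mI+B$, where $B$ is the adjacency matrix of a simple $m$-regular graph. The diagonal entries of $B^t$ are at most $m^{t-1}$ for $t\ge1$. A Neumann series therefore bounds the diagonal entries of $(I+Z^TZ)^{-1}$ by $2/(m+1)$. The constant vector is an eigenvector of $ZZ^T$, so $s\le8/m+1/N$. Also $D\le2n+1$, and (4) gives $\iota\ge\{1-o(1)\}n$ as $m\to\infty$. Under (B4), the divergence is again at most $N^a/m$ whenever $m$ is at least some positive power of $n$.

### 5.3. Spatial data

Let $\eta$ be a centered stationary Gaussian field with unknown variance, observed on a regular grid of $N$ points on a torus. Take $Z$ to be the square root of its correlation matrix, and suppose that the eigenvalues of this matrix are of order $Nj^{-\gamma}$ for some $\gamma>1$. Matérn smoothness $\nu$ in dimension $\ell$ corresponds to $\gamma=1+2\nu/\ell$.

Then $D\asymp\iota\asymp N^{1/\gamma}$, and $s=D/N$ by stationarity. Under (B4), the divergence is at most $N^{1/\gamma-1+a}$. It tends to zero however rough the field is, and with only one binary response at each site.

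## 6. Lower bounds

We now show that both the transformation and some condition on the leverages are needed. Let $G_{\min}$ be the infimum of the KL divergence over product densities $q(\sigma)q(\tilde b)$ in a given parametrization.

**Theorem 4.** *Assume (B1) with no fixed effects. Let $b\sim N(0,\sigma^2I)$ with $\sigma$ uniform on $[1,2]$. Suppose that $D\ge1$, and fix $\alpha>0$.*

(i) *If $\dim(b)\ge N^\alpha D$ and $\tilde b=b$, then $G_{\min}\to\infty$ in probability.*

(ii) *If $\mathrm{tr}(ZZ^T)\ge N^\alpha D$ and $\tilde b=b/\sigma$, then $G_{\min}\to\infty$ in probability.*

(iii) *Suppose that the responses are Poisson and $Z=I_N$, so that $s=1/2$. Let $\tilde b_k=(b_k-\lambda_k)/L_k$ for arbitrary functions $\lambda_k$ and $L_k>0$ of $(\sigma,y)$. Then $G_{\min}$ does not tend to zero in probability.*

Parts (i) and (ii) both apply in Section 5.3. For the same posterior, the divergence tends to infinity under centering and under noncentering, and to zero under (1).

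## 7. Conclusion

The affine transformation used in RVB makes the global and local variables asymptotically independent when each linear predictor is well determined. The local variables need not be jointly close to Gaussian. In this regime the product restriction costs nothing asymptotically, so any error that remains in a Gaussian implementation comes from the shape imposed on the factors.

The results have limits. They concern unrestricted factors, and outside clustered designs $q(\tilde b)$ is a high-dimensional log-concave density that must be handled by simulation. For a general design, the expansion point that we exhibit is a posterior draw, and we do not prove convergence of an algorithm from an arbitrary start. We have not treated variance components near zero, or the second transformation of Tan (2021), which recomputes the mode at each $\theta$. The constants have not been optimized. Finally, Theorem 4(iii) shows that with clusters of bounded size, affine maps applied cluster by cluster need not give exactness.

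## References

Adams, R. A. and Fournier, J. J. F. (2003) *Sobolev Spaces*, 2nd edn. Academic Press.

Agapiou, S., Bardsley, J. M., Papaspiliopoulos, O. and Stuart, A. M. (2014) Analysis of the Gibbs sampler for hierarchical inverse problems. *SIAM/ASA J. Uncertain. Quantif.*, 2, 511–544.

Ambrosio, L., Gigli, N. and Savaré, G. (2008) *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd edn. Birkhäuser.

Ascolani, F. and Zanella, G. (2024) Dimension-free mixing times of Gibbs samplers for Bayesian hierarchical models. *Ann. Statist.*, 52, 869–894.

Bach, F. (2010) Self-concordant analysis for logistic regression. *Electron. J. Statist.*, 4, 384–414.

Bobkov, S. G. and Ledoux, M. (2000) From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities. *Geom. Funct. Anal.*, 10, 1028–1052.

Borell, C. (1974) Convex measures on locally convex spaces. *Ark. Mat.*, 12, 239–252.

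Brascamp, H. J. and Lieb, E. H. (1976) On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.*, 22, 366–389.

Breslow, N. E. and Clayton, D. G. (1993) Approximate inference in generalized linear mixed models. *J. Am. Statist. Ass.*, 88, 9–25.

Chen, A. and Tan, L. S. L. (2026) Generalized reparametrized variational Bayes with skew-symmetric normalization. arXiv:2607.16698.

Christensen, O. F., Roberts, G. O. and Sköld, M. (2006) Robust Markov chain Monte Carlo methods for spatial generalized linear mixed models. *J. Comput. Graph. Statist.*, 15, 1–17.

Cordero-Erausquin, D. (2002) Some applications of mass transport to Gaussian-type inequalities. *Arch. Ration. Mech. Anal.*, 161, 257–269.

Gelfand, A. E., Sahu, S. K. and Carlin, B. P. (1995) Efficient parametrisations for normal linear mixed models. *Biometrika*, 82, 479–488.

Gentil, I. (2008) From the Prékopa–Leindler inequality to modified logarithmic Sobolev inequality. *Ann. Fac. Sci. Toulouse Math.*, 17, 291–308.

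Goplerud, M., Papaspiliopoulos, O. and Zanella, G. (2025) Partially factorized variational inference for high-dimensional mixed models. *Biometrika*, 112. arXiv:2312.13148.

Hall, P., Pham, T., Wand, M. P. and Wang, S. S. J. (2011) Asymptotic normality and valid inference for Gaussian variational approximation. *Ann. Statist.*, 39, 2502–2532.

Han, W. and Yang, Y. (2019) Statistical inference in mean-field variational Bayes. arXiv:1911.01525.

Jiang, J. (2013) The subset argument and consistency of MLE in GLMM: answer to an open problem and beyond. *Ann. Statist.*, 41, 177–195.

Jiang, J. (2025) Asymptotic distribution of maximum likelihood estimator in generalized linear mixed models with crossed random effects. *Ann. Statist.*, 53.

Katsevich, A. and Rigollet, P. (2024) On the approximation accuracy of Gaussian variational inference. *Ann. Statist.*, 52, 1384–1409.

Li, C., Sun, S. and Zhu, Y. (2024) Fixed-domain posterior contraction rates for spatial Gaussian process model with nugget. *J. Am. Statist. Ass.*, 119. arXiv:2207.10239.

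Murray, I. and Adams, R. P. (2010) Slice sampling covariance hyperparameters of latent Gaussian models. *Adv. Neural Inf. Process. Syst.*, 23.

Nishimori, H. (2001) *Statistical Physics of Spin Glasses and Information Processing*. Oxford University Press.

Ogden, H. (2021) On the error in Laplace approximations of high-dimensional integrals. *Stat*, 10, e380.

Osmundsen, K. K., Kleppe, T. S. and Liesenfeld, R. (2021) Importance sampling-based transport map Hamiltonian Monte Carlo for Bayesian hierarchical models. *J. Comput. Graph. Statist.*, 30, 906–919.

Papaspiliopoulos, O., Roberts, G. O. and Sköld, M. (2007) A general framework for the parametrization of hierarchical models. *Statist. Sci.*, 22, 59–73.

Rao, C. R. (1971) Estimation of variance and covariance components: MINQUE theory. *J. Multiv. Anal.*, 1, 257–275.

Shun, Z. and McCullagh, P. (1995) Laplace approximation of high dimensional integrals. *J. R. Statist. Soc.* B, 57, 749–760.

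Tan, L. S. L. (2021) Use of model reparametrization to improve variational Bayes. *J. R. Statist. Soc.* B, 83, 30–57. arXiv:1805.07267.

Tan, L. S. L. and Nott, D. J. (2013) Variational inference for generalized linear mixed models using partially noncentered parametrizations. *Statist. Sci.*, 28, 168–188.

Whittle, P. (1960) Bounds for the moments of linear and quadratic forms in independent variables. *Theory Probab. Appl.*, 5, 302–305.

Yu, Y. and Meng, X.-L. (2011) To center or not to center: that is not the question. *J. Comput. Graph. Statist.*, 20, 531–570.

Zhang, Y. and Yang, Y. (2024) Bayesian model selection via mean-field variational approximation. *J. R. Statist. Soc.* B, 86, 742–770.

# Supplementary material

## S1. Auxiliary results

Every conditional posterior of the effects below has a density proportional to $e^{-U}$, where $U$ is strongly convex and its first two derivatives grow at most exponentially. All the expectations that we use are therefore finite. We need four standard facts.

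**(F1)** A linear function of a log-concave vector is log-concave, and a log-concave real variable satisfies $\|V\|_j\le C_j\|V\|_2$ (Borell, 1974).

**(F2)** If $x$ has density proportional to $e^{-U}$, then $E\nabla U=0$ and
$$(E\nabla^2U)^{-1}\preceq\mathrm{cov}(x)\preceq E\{(\nabla^2U)^{-1}\}.$$
These are the Cramér–Rao inequality and the inequality of Brascamp and Lieb (1976). If $\nabla^2U\succeq I/\kappa$, the upper bound applied to exponential tilts gives $E\exp\{c^T(x-Ex)\}\le\exp(\kappa|c|^2/2)$.

**(F3)** Let $x_0\sim p_0\propto e^{-U_0}$ and $x_1\sim p_1\propto e^{-U_1}$ be optimally coupled for the quadratic cost. Displacement convexity of entropy gives
$$\int p_1\log p_1-\int p_0\log p_0\ge E\{\nabla U_0(x_0)^T(x_0-x_1)\}$$
(Cordero-Erausquin, 2002; Ambrosio et al., 2008, Chapter 10). Put $\mathcal B=U_1(x_1)-U_1(x_0)-\nabla U_1(x_0)^T(x_1-x_0)$. Rearranging the inequality gives (S1) below, and adding it to the same inequality with the indices exchanged gives (S2):
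$$\mathrm{KL}(p_0\|p_1)\le E\big[\{\nabla U_1(x_0)-\nabla U_0(x_0)\}^T(x_0-x_1)-\mathcal B\big],\tag{S1}$$
$$E\big[\{\nabla U_1(x_1)-\nabla U_0(x_0)\}^T(x_1-x_0)\big]\le0.\tag{S2}$$
Our use of (S1) follows the modified logarithmic Sobolev inequalities of Bobkov and Ledoux (2000) and Gentil (2008).

**(F4)** If the $e_k$ are independent and centered, with $\|e_k\|_{2j}\le\gamma$ for some $j\ge2$, then (Whittle, 1960)
$$\Big\|\sum_kc_ke_k\Big\|_j\le C_j\gamma|c|,\qquad\Big\|\sum_{k\ne l}c_{kl}e_ke_l\Big\|_j\le C_j\gamma^2\Big(\sum_{k\ne l}c_{kl}^2\Big)^{1/2}.$$

## S2. Proof of Theorem 1

Constants in this section depend only on $\kappa$ and on the order of the moment involved. Let $x\sim\pi_*$ and $x_1\sim\pi_\theta$ be optimally coupled. Put
$$b=\lambda_*+L_*x,\qquad\eta=m_*+ZL_*x,\qquad t=\eta-\hat\eta,\qquad c=L_\theta(x-x_1),\qquad F=L_*^{-1}-L_\theta^{-1}.$$
Then $\|F\|=\varepsilon$ and $L_\theta-L_*=L_*FL_\theta=L_\theta FL_*$. Moving from $\theta^*$ to $\theta$ with $x$ fixed displaces the linear predictor by
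$$\psi=m_\theta+ZL_\theta x-\eta=\Delta+ZL_\theta F(b-\lambda_*).$$
Let $r'$ have entries $r_k'(\eta_k)$, and define
$$u_k=r_k'(\eta_k+\psi_k)-r_k'(\eta_k),\qquad\tilde w_k=f_k''(\eta_k+\psi_k),\qquad Q=\sum_k\frac{u_k^2}{\tilde w_k},\qquad Q_0=\sum_k\frac{r_k'(\eta_k)^2}{w_k}.$$
We use repeatedly that $\|W^{1/2}ZL_\theta\|\le1$ for every $\theta$. In particular, $|L_*^TZ^Tr'|^2\le Q_0$.

*Step 1: reduction to sums over observations.* By (2),
$$\{\nabla U_\theta(x)-\nabla U_*(x)\}^T(x-x_1)=u^TZc+r'^TZL_*Fc\le u^TZc+\varepsilon Q_0^{1/2}|c|.$$
Condition (A1) gives $e^{-|z|}\le f_k''(a+z)/f_k''(a)\le e^{|z|}$ for all real $a$ and $z$. Up to a constant, $U_\theta$ is the sum of the prior quadratic form and the $f_k$. The term $\mathcal B$ in (S1) therefore satisfies
$$\mathcal B\ge\frac{|c|^2}{2\kappa}+\sum_k\tilde w_k\,\chi(Z_k^Tc),\qquad\chi(z)=e^{-|z|}+|z|-1.$$
For all real $u,z$ and all $w>0$,
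$$uz-w\chi(z)\le(u^2/w)(1+|z|).$$
Indeed, put $a=|u|/w$. If $a\le1$, the supremum of the left side over $z$ is $w\{a+(1-a)\log(1-a)\}\le wa^2$. If $a>1$, then $|u|\le u^2/w$ and $\chi\ge0$.

Since $|Z_k^Tc|\le\kappa^{1/2}|c|$, the integrand in (S1) is at most $Q+(\kappa^{1/2}Q+\varepsilon Q_0^{1/2})|c|-|c|^2/(2\kappa)$. Maximizing over $|c|$ gives
$$K(\theta)\le EQ+\kappa^2EQ^2+\kappa\varepsilon^2EQ_0.\tag{S3}$$

*Step 2: the term $Q_0$.* By (A1),
$$|r_k'(\hat\eta_k+z)|\le w_kz^2e^{|z|},\qquad|r_k''(\hat\eta_k+z)|\le w_k|z|e^{|z|}.\tag{S4}$$
By (F1), $\|t_k\|_j\le C_jv_k^{1/2}$. By (F2), (A2) and $|Et_k|\le\kappa^{1/2}$, we have $Ee^{j|t_k|}\le C_j$. Hence
$$EQ_0\le C\sum_kw_kv_k^2\le Cvd.$$
Let $\bar b=Eb$. The identity $E\nabla U_*=0$ reads $Ex=-L_*^TZ^TEr'$, so
$$|\bar b-\lambda_*|^2\le\kappa|Ex|^2\le\kappa EQ_0\le Cvd.\tag{S5}$$
Of the four bounds assumed in the theorem, this step uses only $v\le\kappa$.

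*Step 3: the displacement.* Since $Ef_k''(\eta_k)\le Cw_k$, the lower bound in (F2) gives $\Lambda_*\preceq C\,\mathrm{cov}(b)$. Also $\Lambda_\theta\preceq\kappa^2\Lambda_*$. Therefore $|L_\theta^TZ_k|^2\le Cv_k$.

Write $\psi=\Delta+\Delta^\circ+ZL_\theta F(b-\bar b)$, where $\Delta^\circ=ZL_\theta F(\bar b-\lambda_*)$. By (S5), $vd\varepsilon^2\le\kappa$ and $v\le\kappa$,
$$(\Delta_k^\circ)^2\le Cv_k,\qquad\sum_kw_k(\Delta_k^\circ)^2\le C\varepsilon^2d.$$
By (F2), the $k$th entry of $ZL_\theta F(b-\bar b)$ is sub-Gaussian with variance parameter at most $C\varepsilon^2v_k$. With $a_k^2=(\Delta_k^\circ)^2+\varepsilon^2v_k$, it follows that
$$\|\psi_k\|_j^2\le C_j(\Delta_k^2+a_k^2),\qquad Ee^{j|\psi_k|}\le C_j,\qquad a_k^2\le Cv,\qquad\sum_kw_ka_k^2\le C\varepsilon^2d.$$

*Step 4: the term $Q$.* Let $\tau_k=|t_k|+|\psi_k|$. By (S4) and $\tilde w_k\ge w_ke^{-\tau_k}$, we have $u_k^2/\tilde w_k\le w_k\psi_k^2\tau_k^2e^{3\tau_k}$. The inequalities of Minkowski and Hölder give
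$$\|Q\|_2\le\sum_kw_k\|\psi_k\|_{12}^2\|\tau_k\|_{12}^2\|e^{3\tau_k}\|_6\le C\sum_kw_k(\Delta_k^2+a_k^2)(v+\Delta_k^2)\le CJ(\theta).$$
Substituting in (S3) and using $J(\theta)\le\kappa$ completes the proof. ∎

## S3. Proof of Theorem 2

Write $u=(\beta,b)$, so that $\eta=Au$. Let $P$ be the prior precision of $u$ given $\omega$, and let $\mu=h'(\eta)$. Primes on these objects refer to the second draw. Put $\tau=|\omega-\omega'|$.

A posterior draw $(\omega,u)$ and the data have the same joint law as the true parameters and the data. This is often called the Nishimori identity (Nishimori, 2001). Thus, for either draw, $u$ is $N(0,P^{-1})$ given $\omega$, and the $y_k-\mu_k$ are independent and centered given $(\omega,u)$.

We let $\Gamma$ denote any variable of the form $C\max_k(1+y_k)^C\exp\{C(|\eta_k|+|\eta_k'|)\}$. Each term in the maximum has bounded moments of all orders, so $\Gamma\prec1$ however the two draws are coupled. Both choices of $h$ satisfy $e^{-|t|}/4\le h''(t)\le e^{|t|}$, $|h'''|\le h''$ and $|h''''|\le h''$.

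### S3.1. A linear map between the two priors

Let $\Pi$ project orthogonally onto the span of the vectors $(0,c)$, where $c$ is an eigenvector of $Z^TZ$ with eigenvalue at most one. Since $ZZ^T\preceq AA^T$ and $D\ge1$,
$$\mathrm{rank}(I-\Pi)\le p+2D\le CD,\qquad\|A\Pi\|_F^2\le2D.\tag{S6}$$
Let $P_0$ and $P_0'$ be the compressions of $P$ and $P'$ to the range of $\Pi$. Define $T$ to be $P_0'^{-1/2}P_0^{1/2}$ on this range and the identity on its orthogonal complement. Put
$$B=P'T-T^{-T}P,\qquad\varphi=A(T-I)u.$$
Then $\Pi B\Pi=0$. Exchanging $\omega$ and $\omega'$ replaces $T$ by $T^{-1}$.

Because $\omega'$ depends on the data, we need bounds that are uniform in $\omega'$. Let $\mathcal G$ be a smooth vector-valued function on $\Theta$ with $\mathcal G(\omega)=0$. The mean value theorem and the Sobolev embedding $W^{g,1}(\Theta)\subset L^\infty(\Theta)$ (Adams and Fournier, 2003, Theorem 4.12) give
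$$|\mathcal G(\omega')|\le C\tau\sum_{1\le|a|\le g+1}\int_\Theta|\partial^a\mathcal G|.\tag{S7}$$
The constant does not depend on the dimension of $\mathcal G$, as one sees by taking inner products with unit vectors. It thus suffices to bound the derivatives at nonrandom points of $\Theta$.

As functions of $\omega'$, the matrices $T-I$, $I-T^{-T}$ and $B$ vanish at $\omega$. Their derivatives of each fixed order have bounded spectral norm, by (B2) and the Cauchy integral formula for matrix powers. The derivatives of the first two are unchanged by multiplication by $\Pi$ on either side. Those of $B$ have zero compression to the range of $\Pi$, and so have rank at most $CD$. By (S6), (S7), Gaussian moment bounds and (F4),
$$|Bu|+|\varphi|+|(I-T^{-T})A^T(y-\mu)|\le\tau V_0,\qquad V_0\prec D^{1/2}.\tag{S8}$$

### S3.2. Coupling the two conditional posteriors

Let $\mathcal F=\sigma(y,\omega,\omega')$. Given $\mathcal F$, draw $u\sim p(u\mid\omega,y)$ and $u'\sim p(u\mid\omega',y)$ in such a way that $Tu$ and $u'$ are optimally coupled. Put
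$$\delta=u'-Tu,\qquad\xi=\eta'-\eta=A\delta+\varphi.$$
Write $\mu_k'-\mu_k=\bar w_k\xi_k$, where $\Gamma^{-1}\le\bar w_k\le\Gamma$. Apply (S2) to $Tu$ and $u'$. The difference of the gradients is
$$P'u'+A^T(\mu'-y)-T^{-T}\{Pu+A^T(\mu-y)\}=P'\delta+Bu+A^T(\mu'-\mu)+(I-T^{-T})A^T(\mu-y).$$
Moreover,
$$(\mu'-\mu)^TA\delta=\sum_k\bar w_k\xi_k(\xi_k-\varphi_k)\ge\tfrac12\sum_k\bar w_k\xi_k^2-\tfrac12\Gamma|\varphi|^2.$$
Using $P'\succeq I/\kappa$, Young's inequality and (S8), we obtain
$$E\Big(|\delta|^2+\sum_k\bar w_k\xi_k^2\,\Big|\,\mathcal F\Big)\le C\tau^2E(\Gamma V_0^2\mid\mathcal F).$$
By the conditional Markov inequality, there is an event $\mathcal E$ with $\Pr(\mathcal E\mid\mathcal F)\ge1/2$ on which
$$|\delta|+|\xi|+|A\delta|\le\tau V_1,\qquad V_1\prec D^{1/2}.\tag{S9}$$
Probability one half is enough for our purpose:
$$\text{if }Y\text{ is }\mathcal F\text{-measurable, }Y\ge0\text{ and }Y\le V\text{ on }\mathcal E,\text{ then }EY^j\le2E|V|^j.\tag{S10}$$

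### S3.3. An unbiased estimator that uses the linear predictor

The construction applies the quadratic estimator of Rao (1971) to the working response of Breslow and Clayton (1993). Fix $j\le g$ and put
$$F=\mathrm{diag}\Big\{0_{p\times p},\ \sum_i(\mathcal I^{-1})_{ji}S_i\Big\},\qquad M=RAFA^TR.$$
Then $\|F\|\le g/\iota$, and $E(\eta^TM\eta\mid\omega)=\omega_j+c_0$ for a constant $c_0$ that does not depend on $\omega$.

Since $A^TRA\preceq I$ and $RAA^TR\preceq H$, we have $M(I+AA^T)M\preceq\|F\|^2H$ and $\pm M\preceq\|F\|H$. Also $\|A^TRA\|_F^2=\mathrm{tr}H^2\le D$. Writing $M_k$ for the $k$th column of $M$, we get
$$|M_k|^2+|A^TM_k|^2\le Cs_k/\iota^2,\qquad|M_{kk}|\le Cs_k/\iota,\qquad\|A^TMA\|_F\le CD^{1/2}/\iota.\tag{S11}$$

Let $M^\circ$ be $M$ with its diagonal set to zero. Define
$$e_k=\frac{y_k-h'(\eta_k)}{h''(\eta_k)},\qquad z=\eta+e,\qquad\Phi(\eta)=z^TM^\circ z+\sum_kM_{kk}\eta_k^2-c_0.$$
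Given $(\omega,u)$, the $e_k$ are independent and centered, and their moments of each order are at most $Ce^{C|\eta_k|}$. By (S11) and (F4), both $(M^\circ\eta)_k$ and $(M^\circ z)_k$ are $\prec s_k^{1/2}/\iota$. The same bounds, together with the moment bound for Gaussian quadratic forms, give
$$\Phi(\eta)-\omega_j=\{\eta^TM\eta-E(\eta^TM\eta\mid\omega)\}+2\eta^TM^\circ e+e^TM^\circ e\ \prec\ D^{1/2}/\iota=\rho D^{-1/2}.\tag{S12}$$
Likewise $\Phi(\eta')-\omega_j'\prec\rho D^{-1/2}$.

### S3.4. Stability of the estimator

We claim that on $\mathcal E$,
$$|\Phi(\eta')-\Phi(\eta)|\le\tau V_2,\qquad V_2\prec s^{1/2}D/\iota=\rho s^{1/2}.\tag{S13}$$
The difference equals
$$(z'-z)^TM^\circ z+(z'-z)^TM^\circ z'+\sum_kM_{kk}(\eta_k'^2-\eta_k^2).\tag{S14}$$
The last sum is at most $\Gamma|\xi|(\sum_ks_k^2)^{1/2}/\iota$ in absolute value. This has the required form, by (S9) and $\sum_ks_k^2\le sD$.

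Consider the first term. As a function of $\eta_k$, the working response $z_k$ has derivative $a_ke_k$, where $a_k=-h'''(\eta_k)/h''(\eta_k)\in[-1,1]$. Its second derivative is at most $\Gamma$ in absolute value between $\eta_k$ and $\eta_k'$. Hence, with $\zeta_k=a_ke_k(M^\circ z)_k$,
$$|(z'-z)^TM^\circ z-\zeta^T\xi|\le\Gamma|M^\circ z|_\infty|\xi|^2.$$
This error also has the required form, because $\tau$ is bounded.

To bound $\zeta^T\xi$ we use cancellation in $\zeta$. For any vector $c$ that is a function of $(\omega,u)$,
$$c^T\zeta=\sum_kc_ka_k(M^\circ\eta)_ke_k+\sum_{k\ne l}c_ka_kM_{kl}e_ke_l.$$
By (F4) and (S11),
$$|c|\prec\gamma\quad\text{implies}\quad c^T\zeta\prec\gamma s^{1/2}/\iota.\tag{S15}$$
Since $H+R=I$ and $\xi=A\delta+\varphi$,
$$\zeta^T\xi=(H\zeta)^T\xi+(A^TR\zeta)^T\delta+\zeta^TR\varphi.$$
Apply (S15) to each row of $H$ and of $A^TR$. As $\|H\|_F^2+\|A^TR\|_F^2=D$, we find that
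$$|H\zeta|+|A^TR\zeta|\prec(sD)^{1/2}/\iota.$$
Together with (S9), this bounds the first two summands as required. For the third, use (S7), and apply (S15) to $c=RA(\partial^aT)u$, which satisfies $|c|\prec D^{1/2}$ by (S6).

The second term in (S14) is treated in the same way with the draws exchanged. Indeed, $-\xi=A\delta'+A(T^{-1}-I)u'$, where $\delta'=-T^{-1}\delta$ satisfies $|\delta'|\le C|\delta|$. This proves (S13).

### S3.5. Completion of the proof

Sum (S12) and (S13) over $j$, keeping the name $V_2$ for the sum of the corresponding variables. On $\mathcal E$ we obtain $\tau\le V_3+\tau V_2$, where $V_3\prec\rho D^{-1/2}$. Since $\tau$ is bounded,
$$\tau\le2V_3+C\,1\{V_2>1/2\}\quad\text{on }\mathcal E.$$
By (B3), $V_2\prec N^{-\alpha/2}$, so the indicator is $\prec N^{-c}$ for every $c$. Now (S10) gives $\tau\prec\rho D^{-1/2}$.

For the fixed effects, let $\bar\beta=E(\beta\mid\omega,y)$ and $\bar\beta'=E(\beta'\mid\omega',y)$. By (F2),
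$$\mathrm{cov}(u\mid\omega,y)\preceq\Gamma_1(I+A^TA)^{-1},\qquad\Gamma_1=E\{\kappa+\max_k1/h''(\eta_k)\mid\omega,y\}\prec1.$$
The matrix of the quadratic form $|\cdot|_X^2$ is the inverse of the leading $p\times p$ block of $(I+A^TA)^{-1}$. With (F1), this shows that $|\beta-\bar\beta|_X\prec1$ for any posterior draw.

In our coupling the first block of $\delta$ is $\beta'-\beta$. On $\mathcal E$ we therefore have $|\beta'-\beta|_X\le|\delta|+|A\delta|\le\tau V_1$, and $\tau V_1\prec\rho$. The triangle inequality and (S10) give $|\bar\beta-\bar\beta'|_X\prec\rho$. This statement does not involve the coupling, and one more application of the triangle inequality gives the result for independent draws. ∎

## S4. Proof of Theorem 3

Let $\theta=(\beta,\omega)$ be a posterior draw that is independent of $(\theta^*,b^*,\hat\eta)$ given $y$. We bound the quantities in Theorem 1. In this section $\Gamma$ is defined as before, with $\eta^*$ in place of $\eta$ and $\eta'$.

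*Step 1: $v$ and $d$.* Let $\bar\eta_k$ and $\sigma_k^2$ be the mean and variance of $\eta_k$ given $(\theta^*,y)$. We have $Z_k^T(I+Z^TZ)^{-1}Z_k\le s_k$, so (F2) gives $\sigma_k^2\prec s_k$. Then (F1) gives $(\eta_k^*-\bar\eta_k)^2\prec s_k$. Since
$$v_k\le\sigma_k^2+2(\bar\eta_k-\eta_k^*)^2+2(\eta_k^*-\hat\eta_k)^2,$$
condition (B4) yields $v\prec s$ and $\sum_kv_k\prec D$.

By (B3), the event $\{v\le1,\ |\hat\eta-\eta^*|_\infty\le1\}$ fails with probability smaller than every power of $1/N$. We work on this event, and multiply all variables by its indicator. There $\Gamma^{-1}\le w_k\le\Gamma$, so $d\prec D$.

*Step 2: $\lambda_*$.* Let $\bar b=E(b^*\mid\theta^*,y)$, and regard $\Pi$ as acting on $b$. By (S6), $|(I-\Pi)\bar b|\prec D^{1/2}$. By (F2),
$$\Omega_*\bar b=E[Z^T\{y-h'(\eta^*)\}\mid\theta^*,y],$$
so (S6) and (F4) give $|\Pi\Omega_*\bar b|\prec D^{1/2}$. Now
$$|\bar b|^2/\kappa\le\bar b^T\Omega_*\bar b\le|\bar b|\{|\Pi\Omega_*\bar b|+\kappa|(I-\Pi)\bar b|\},$$
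so $|\bar b|^2\prec D$. By (S5), $|\lambda_*|^2\prec D$.

*Step 3: $\varepsilon$ and $\Delta$.* We have $\varepsilon\le C\|\Omega_\theta-\Omega_*\|\le C|\omega-\omega^*|$. Thus $\varepsilon$ is bounded, and Theorem 2 gives $d\varepsilon^2\prec\rho^2$.

Put $\gamma=\beta-\beta^*$. From (1), $\lambda_\theta-\lambda_*=c_1+c_2$, where
$$c_1=-\Lambda_\theta Z^TWX\gamma,\qquad c_2=-\Lambda_\theta(\Omega_\theta-\Omega_*)\lambda_*.$$
The vector $c_1$ minimizes $c^T\Omega_\theta c+(X\gamma+Zc)^TW(X\gamma+Zc)$. Hence, by Theorem 2,
$$|\gamma|^2+|c_1|^2+|X\gamma+Zc_1|^2\le\Gamma|\gamma|_X^2\prec\rho^2.$$
By Theorem 2 and Step 2,
$$|c_2|^2+|Zc_2|^2\le\Gamma c_2^T\Lambda_\theta^{-1}c_2\le\Gamma\|\Omega_\theta-\Omega_*\|^2|\lambda_*|^2\prec\rho^2.$$
So $\Delta=Ac$, where $c=(\gamma,c_1+c_2)$ satisfies $c^T(I+A^TA)c\prec\rho^2$. Since $H=A(I+A^TA)^{-1}A^T$, the Cauchy–Schwarz inequality gives $\Delta_k^2\le s_k\,c^T(I+A^TA)c$. Therefore
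$$|\Delta|_\infty^2\prec s\rho^2,\qquad\Delta^TW\Delta\prec\rho^2,\qquad J(\theta)\prec s\rho^4.$$

*Step 4: the divergence.* We may assume that $a<\alpha$. Put $k_N=N^{a/2}s\rho^4$. By (B3) and Theorem 1, with $\kappa$ enlarged to cover $\varepsilon$, the probability that $K(\theta)>k_N$ is smaller than every power of $1/N$. By Markov's inequality, so is the probability that
$$\Pr\{K(\theta)>k_N\mid y,\theta^*,\hat\eta\}>N^{-2}.$$
Outside the latter event, (3) gives $G\le k_N-\log(1-N^{-2})$. Since $s\ge D/N\ge1/N$, this is at most $N^as\rho^4$ for large $N$. Lemma 1(i) gives the first inequality of the theorem.

*Step 5: a fixed true parameter.* Let $\phi(y)$ be the conditional probability, given $y$, that one of the asserted bounds fails. For bounded $\beta$, the laws of $y$ under $\theta$ and under $\theta_0$ are within TV distance $CN^{1/2}|\theta-\theta_0|$. To see this, apply Pinsker's inequality to the joint law of $y$ and the projection of $b$ on the row space of $Z$, which has dimension at most $N$.

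The ball of radius $N^{-c-1}$ about $\theta_0$ has prior probability at least $N^{-c'}$, for some $c'$. Averaging over this ball gives
$$E_{\theta_0}\phi\le N^{c'}E\phi+CN^{-c-1/2}\le N^{-c}$$
for large $N$, because $E\phi$ is smaller than every power of $1/N$. ∎

## S5. Proof of Theorem 4

We first show that the posterior of $\sigma$ cannot be too concentrated. In the parametrization $\{(I-\Pi)b,\ \Pi b/\sigma\}$, the complete-data score for $\sigma$ is
$$\sigma^{-1}\big[|(I-\Pi)b|^2/\sigma^2-\mathrm{rank}(I-\Pi)+\{y-h'(\eta)\}^TZ\Pi b\big].$$
By (S6) its second moment is at most $CD$. The same bound holds for the marginal score $\mathcal S$, which is its conditional expectation given $(\sigma,y)$. Hence
$$\sup_\sigma p(\sigma\mid y)\le1+\int_1^2|\partial_\sigma p(\sigma\mid y)|\,d\sigma=1+E(|\mathcal S|\mid y)=O_P(D^{1/2}).\tag{S16}$$

*Parts (i) and (ii).* Let $\ell=N^{-\alpha/4}D^{-1/2}$. We construct $\hat\sigma(\tilde b,y)$ with $\hat\sigma-\sigma=o_P(\ell)$. In (i), take $\hat\sigma=|b|/\dim(b)^{1/2}$.

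In (ii), put $x=Z\tilde b$ and $\Xi(t)=\sum_kx_k\{y_k-h'(tx_k)\}$, and let $\hat\sigma$ minimize $|\Xi|$ on $[1,2]$. On this interval $\Xi'\le-|x|^2/\Gamma$, and $\Xi(\sigma)/|x|\prec1$ by (F4). Hence $|x|\,|\hat\sigma-\sigma|\prec1$. Since $x$ is $N(0,ZZ^T)$, we have $Ee^{-t|x|^2}\le\{1+2t\,\mathrm{tr}(ZZ^T)\}^{-1/2}$ for $t>0$. This gives $|x|^{-2}=O_P\{1/\mathrm{tr}(ZZ^T)\}$, and so $\hat\sigma-\sigma=o_P(\ell)$.

Cover $[1,2]$ by disjoint half-open intervals $I_i$ of length $\ell$. Let $\mathcal X_i$ be the set of $\tilde b$ for which $[\hat\sigma-\ell,\hat\sigma+\ell]$ meets $I_i$. Each $\tilde b$ lies in at most three of these sets. By the Cauchy–Schwarz inequality, the Hellinger affinity between any product density $q$ and the posterior is at most
$$\Pr(|\hat\sigma-\sigma|>\ell\mid y)^{1/2}+\sum_i\{q(I_i)\,q(\mathcal X_i)\Pr(\sigma\in I_i\mid y)\}^{1/2}.$$
The first term is $o_P(1)$. The second is at most $\{3\max_i\Pr(\sigma\in I_i\mid y)\}^{1/2}$, which is $o_P(1)$ by (S16). Neither bound depends on $q$. The KL divergence is at least minus twice the logarithm of the affinity, so $G_{\min}\to\infty$ in probability.

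*Part (iii).* Let $\gamma(\sigma)$ be the skewness of $b_k$ given $\sigma$ and $y_k=0$. This function is analytic on $(0,\infty)$. It tends to zero as $\sigma\to0$, and to the skewness of a negative half-normal variable as $\sigma\to\infty$. Thus $\gamma'$ has finitely many zeros in $[1,2]$.

Let $\sigma$ and $\sigma'$ be independent posterior draws. The draw $\sigma'$ is marginally uniform, so it avoids a small neighborhood of these zeros with high probability. Outside that neighborhood, the preimage under $\gamma$ of an interval of length $t$ has measure $O(t)$. By (S16),
$$|\gamma(\sigma)-\gamma(\sigma')|^{-1}=O_P(N^{1/2}).\tag{S17}$$

Among log-concave laws on $\mathbb R$, skewness is Lipschitz with respect to Hellinger distance. It is bounded by (F1), so only nearby laws need to be considered. Apply to both laws the affine map that standardizes the first. The second then gives mass at least $3/4$ to a fixed interval, and so has bounded moments by Borell's lemma. By the Cauchy–Schwarz inequality, the first three moments of the two laws differ by at most a constant times their Hellinger distance.

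Skewness is unchanged by increasing affine maps. With probability tending to one, a fixed positive fraction of the $y_k$ are zero. The conditional laws of $\tilde b$ given $(\sigma,y)$ and given $(\sigma',y)$ are products over $k$, so their affinity is at most $\exp[-cN\{\gamma(\sigma)-\gamma(\sigma')\}^2]$ for some $c>0$. By (S17), this does not tend to one in probability. If $G_{\min}$ tended to zero, Pinsker's inequality would make both conditional laws approach a common law in total variation, which is a contradiction. ∎
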